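\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KTB}{\mathbf{KTB}}
\newcommand{\vKTB}{\mathcal{B}}
\newcommand{\Cm}{\mathsf{Cm}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\deq}{\mathrel{\mathop:}=}

\title{Combs and normal extensions of \(\mathbf{KTB}\) of codimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The modal logic \(\mathbf{KTB}\) has one normal extension of codimension \(1\),
one of codimension \(2\) and, by a theorem of Koussas, Kowalski, Miyazaki and
Stevens, continuum many of codimension \(3\). We give a short equational proof
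of that theorem. It uses a new family of graphs, each consisting of an infinite
comb and three further vertices. The codimension is determined by a single
inequality, and the logics are separated by explicit formulas in one variable.
Ultraproducts, J\'onsson's Lemma and the congruence extension property are not
needed.
\end{abstract}

\section{Introduction}

The logic \(\KTB\) is determined by the frames that are reflexive and symmetric,
in other words, by undirected graphs with a loop at each vertex. Its normal
extensions form a large and complicated lattice: see~\cite{Miya05} for
extensions satisfying finiteness conditions, \cite{Miya07a} for Kripke
incomplete ones, and~\cite{Miya07b,KM09} for splittings. Koussas, Kowalski,
Miyazaki and Stevens~\cite{KKMS} proved that a continuum of logics appears only
three steps below the top of this lattice. The purpose of this article is to
give a simpler proof of their theorem.

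The rest of this section fixes notation and proves one elementary lemma.
Section~2 recalls the earlier work and explains what we take from it. Section~3
contains the construction and three lemmas about it, from which the theorem is
read off in Section~4.

Our notation mostly agrees with that of~\cite{KKMS}. A \emph{graph} is a
reflexive and symmetric frame. Loops are left out of descriptions and drawings,
and a vertex is not counted among its own neighbours. The complete graph on
\(i\) vertices is \(\mathbb{K}_i\). The \emph{complex algebra}
\(\Cm(\mathbb{G})\) of a graph \(\mathbb{G}\) is the Boolean algebra of all sets
of vertices, with complement written \({\sim}X\), together with the operation
\(\Diamond\) that adds to a set all neighbours of its members. Thus
\(\Diamond^nX\) consists of the vertices at distance at most \(n\) from \(X\).
We write \(\Var(\mathbf{A})\) for the variety generated by an algebra
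\(\mathbf{A}\). The little we need about varieties and identities can be found
in~\cite{BS81}.

\subsection{\(\KTB\)-algebras}

The algebraic models of \(\KTB\), called \emph{\(\KTB\)-algebras}, are the
Boolean algebras with a unary operation \(\Diamond\) such that
\[
\Diamond 0=0,\qquad \Diamond(x\vee y)=\Diamond x\vee\Diamond y,\qquad
x\leqslant\Diamond x,\qquad x\leqslant\Box\Diamond x,
\]
where \(\Box\deq\neg\Diamond\neg\). We regard an inequality \(s\leqslant t\) as
the identity \(s\wedge\neg t=0\). By taking the symmetric difference of its two
sides, any identity can be put in the form \(e=0\). The \(\KTB\)-algebras form a
variety \(\vKTB\), which contains the complex algebras of all graphs.
Conversely, we have the following case of the J\'onsson--Tarski representation
theorem (see~\cite{JT51} or~\cite[Chapter~5]{BRV}), in which the vertices are
the ultrafilters of the algebra.

\begin{proposition}\label{rep}
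Every \(\KTB\)-algebra is isomorphic to a subalgebra \(\mathbf{B}\) of
\(\Cm(\mathbb{G})\), for some graph \(\mathbb{G}\), such that any two distinct
vertices of \(\mathbb{G}\) are separated by a member of \(\mathbf{B}\).
\end{proposition}

Let \(\mathcal{V}_0\) be the trivial variety and let
\(\mathcal{V}_i\deq\Var(\Cm(\mathbb{K}_i))\), for \(i\in\{1,2\}\). Then
\(\mathcal{V}_0\subsetneq\mathcal{V}_1\subsetneq\mathcal{V}_2\), because
\(\Cm(\mathbb{K}_1)\) is nontrivial, embeds into \(\Cm(\mathbb{K}_2)\) and,
unlike the latter, satisfies \(\Diamond x=x\). Define the terms
\[
z_1\deq x,\qquad z_2\deq\neg x\wedge y,\qquad z_3\deq\neg x\wedge\neg y.
\]
Their values are always pairwise disjoint. The identity in the next lemma is a
form of the familiar axiom \(\mathbf{alt}_2\), which says that no point sees
three points. The lemma is folklore.

\begin{lemma}\label{alt}
If a subvariety \(\mathcal{V}\) of \(\vKTB\) satisfies
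\(\Diamond z_1\wedge\Diamond z_2\wedge\Diamond z_3=0\), then \(\mathcal{V}\) is
\(\mathcal{V}_0\), \(\mathcal{V}_1\) or \(\mathcal{V}_2\).
\end{lemma}

\begin{proof}
Represent \(\mathbf{B}\in\mathcal{V}\) over a graph \(\mathbb{G}\) as in
Proposition~\ref{rep}. Suppose that a vertex \(v_1\) has distinct neighbours
\(v_2\) and \(v_3\). Since \(\mathbf{B}\) separates vertices, it has members
\(X\) and \(Y\) with \(v_i\in z_i(X,Y)\) for each \(i\). Then \(v_1\) lies in
all three sets \(\Diamond z_i(X,Y)\), contrary to the identity.

So every connected component \(\mathbb{C}\) of \(\mathbb{G}\) is a copy of
\(\mathbb{K}_1\) or \(\mathbb{K}_2\). Restriction to \(\mathbb{C}\) is a
homomorphism \(\mathbf{B}\to\Cm(\mathbb{C})\), and it is onto because
\(\mathbf{B}\) separates vertices. Together, these maps embed \(\mathbf{B}\)
into the product of the algebras \(\Cm(\mathbb{C})\). Hence \(\mathcal{V}\) is
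generated by those of \(\Cm(\mathbb{K}_1)\) and \(\Cm(\mathbb{K}_2)\) that it
contains.
\end{proof}

\section{The history of the problem}

We treat logics as sets of theorems, so all extensions are axiomatic. A normal
extension of \(\KTB\) has \emph{codimension} \(n\) if it can be reached from the
inconsistent logic by \(n\) steps down the lattice \(\mathrm{NExt}(\KTB)\) of
all such extensions, each step passing to a lower cover. This lattice is dually
isomorphic to the lattice of subvarieties of \(\vKTB\), and the varieties
corresponding to logics of codimension \(n\) are said to have \emph{height}
\(n\).

By Makinson's theorem~\cite{Mak71}, the only variety of height \(1\) is
\(\mathcal{V}_1\), and Miyazaki~\cite{Miya07b} showed that the only one of
height \(2\) is \(\mathcal{V}_2\). We will not need these uniqueness results.
According to the account in~\cite{KKMS}, Kowalski and Stevens found infinitely
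many varieties of height \(3\) in unpublished work, and the existence of a
continuum was announced about a decade before it was proved in~\cite{KKMS}. We
know of no other proof.

The graphs of~\cite{KKMS} grew out of a computer search. Each has a central
vertex, three pendant paths of different lengths, and an infinite zigzag whose
twists encode a set of numbers. The algebra is generated by the end of the
longest pendant path. An induction shows that it contains the singleton of each
vertex of the zigzag. The subalgebras of its ultrapowers are then analysed, with
the help of the closure operator \(\Box\Diamond\), and those with more than four
elements are shown to contain the generator. J\'onsson's Lemma and the
congruence extension property give the height, and a study of embeddings between
the algebras separates the varieties.

We keep three ideas from that proof: to use a central vertex with a pendant
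path, to generate the algebra by the end of that path, and to recover the
generator from another set by looking at the vertices farthest from that set. A
vertex adjacent to almost everything also occurs in the wheel frames
of~\cite{Miya05}. What is new is the choice of graphs. Ours have a single
pendant path at the central vertex, and the generator can be recovered from any
nonempty set that avoids just \emph{two} vertices. Of three disjoint sets, one
must avoid both, and this remark replaces the analysis of subalgebras. Moreover,
the encoded set is visible in the distance layers of a tree, so there is no need
to isolate singletons or to study embeddings. No result of~\cite{KKMS} is used
below.

\section{Construction}

Let \(\mathcal{N}\) be the family of all subsets of \(\omega\) with least
element \(2\). Throughout this section, \(N\) is a member of \(\mathcal{N}\).

\begin{definition}\label{graph}
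The \emph{comb} of \(N\) is the tree consisting of an infinite path
\(p_0,p_1,p_2,\dots\) and, for each \(n\in N\), a \emph{tooth} \(t_n\) adjacent
to \(p_{n-1}\). The graph \(\mathbb{G}_N\) is obtained from the comb by adding
three vertices \(a\), \(c\) and \(d\), joining \(c\) to \(d\), and joining \(a\)
to every vertex except \(d\) and \(p_0\). We write \(W\) for its set of vertices
and put \(D\deq\{d\}\). The algebra \(\mathbf{A}_N\) is the subalgebra of
\(\Cm(\mathbb{G}_N)\) generated by \(D\).
\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95,
  v/.style={circle,draw,thick,fill=white,inner sep=1.7pt}]
\foreach \i in {0,...,5}
  {\node[v,label=above:{\(p_{\i}\)}] (p\i) at (1.5*\i,2) {};}
\node[v,label=below:{\(a\)}] (a) at (5.25,-0.5) {};
\node[v,label=below:{\(c\)}] (c) at (3,-0.5) {};
\node[v,label=below:{\(d\)}] (d) at (0.75,-0.5) {};
\node[v,label=left:{\(t_2\)}] (t2) at (1.8,0.8) {};
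\node[v,label=above:{\(t_4\)}] (t4) at (5.25,1.15) {};
\draw[thick] (p0) -- (p1) -- (p2) -- (p3) -- (p4) -- (p5);
\foreach \i in {1,...,5} {\draw[thick] (a) -- (p\i);}
\draw[thick] (a) -- (c) -- (d);
\draw[thick] (p1) -- (t2) -- (a);
\draw[thick] (p3) -- (t4) -- (a);
\draw[thick,dotted] (p5) -- (8.6,2);
\draw[thick,dotted] (a) -- (8.1,1.4);
\end{tikzpicture}
\caption{The beginning of \(\mathbb{G}_N\), when \(2,4\in N\) and
\(3,5,6\notin N\).}
\label{comb}
\end{figure}

The following equalities hold for every \(N\), and can be checked in
Figure~\ref{comb}:
\begin{equation}\label{balls}
\begin{aligned}
\Diamond\{a\}&={\sim}\{d,p_0\}, & \Diamond^2\{a\}&=W,\\
\Diamond D&=\{c,d\}, & \Diamond^2D&=\{a,c,d\}, &
  \Diamond^3D&={\sim}\{p_0\},\\
\Diamond\{p_0\}&=\{p_0,p_1\}, & \Diamond^2\{p_0\}&=\{a,p_0,p_1,p_2,t_2\}, &
  \Diamond^3\{p_0\}&={\sim}D.
\end{aligned}
\end{equation}
It follows that \(\Diamond^3X=W\) for all \(X\subseteq W\) other than
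\(\varnothing\), \(D\) and \(\{p_0\}\), and that \(\Diamond^4X=W\) for all
nonempty \(X\subseteq W\).

We first show that six terms suffice to recover the generator. Put
\[
r(x)\deq\neg\Diamond^2(\Box\Diamond^2x\wedge\neg\Diamond x),\qquad
T\deq\{\neg\Diamond^jx,\ r(\neg\Diamond^jx)\mid j\in\{1,2,3\}\}.
\]

\begin{lemma}\label{recover}
If \(X\subseteq W\) is nonempty and disjoint from \(\{c,d\}\), then
\(\tau(X)=D\), for some \(\tau\in T\).
\end{lemma}

\begin{proof}
Let \(k\leqslant 2\) be the distance from \(X\) to \(a\), and let
\(Y\deq{\sim}\Diamond^{k+1}X\). Every path from \(X\) to \(d\) passes through
\(a\), so \(d\) is at distance \(k+2\) from \(X\), and \(d\in Y\). On the other
hand, \(Y\subseteq{\sim}\Diamond\{a\}=\{d,p_0\}\). If \(Y=D\), we are done, so
assume that \(Y=\{d,p_0\}\).

By~\eqref{balls}, we have \(\Diamond^2Y\cap{\sim}\Diamond Y=\{a,p_2,t_2\}\). Both
\(a\) and \(p_2\) have the neighbour \(p_3\notin\Diamond^2Y\), whereas the two
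neighbours of \(t_2\), namely \(a\) and \(p_1\), lie in \(\Diamond^2Y\). Hence
\(\Box\Diamond^2Y\cap{\sim}\Diamond Y=\{t_2\}\), and so
\(r(Y)={\sim}\Diamond^2\{t_2\}=D\).
\end{proof}

As is pointed out in~\cite{KKMS}, the subalgebras of an infinite algebra need
not reveal all subvarieties of the variety it generates. However, \(T\) is
finite, so Lemma~\ref{recover} can be turned into an inequality, which then
holds throughout the variety. The device, using a term such as \(\Diamond^4x\)
to express \(x\neq0\), is standard for discriminator varieties (see, for
example, \cite{Jip93}).

\begin{lemma}\label{height}
The proper subvarieties of \(\Var(\mathbf{A}_N)\) are exactly
\(\mathcal{V}_0\), \(\mathcal{V}_1\) and \(\mathcal{V}_2\). In particular,
\(\Var(\mathbf{A}_N)\) has height \(3\).
\end{lemma}

\begin{proof}
By~\eqref{balls}, the set
\(U\deq\{a,d,p_0\}=(\Diamond^2D\cap{\sim}\Diamond D)\cup D\cup{\sim}\Diamond^3D\)
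belongs to \(\mathbf{A}_N\) and satisfies \(\Diamond U=W\). Each member of \(U\)
is adjacent to \(c\) or \(p_1\), so \(\Diamond{\sim}U=W\) as well. Thus
\(\{\varnothing,U,{\sim}U,W\}\) is a subalgebra isomorphic to
\(\Cm(\mathbb{K}_2)\), and \(\mathcal{V}_2\subseteq\Var(\mathbf{A}_N)\). The
inclusion is proper, since \(\mathcal{V}_2\) satisfies
\(\Diamond^2x=\Diamond x\), while \(\Diamond^2D\neq\Diamond D\).

Now let \(\mathcal{V}\) be any proper subvariety of \(\Var(\mathbf{A}_N)\). Some
identity \(e=0\) holds in \(\mathcal{V}\) and fails in \(\mathbf{A}_N\). Every
element of \(\mathbf{A}_N\) is the value at \(D\) of a unary term, so after
substituting such terms for the variables we may assume that \(e\) is unary and
\(e(D)\neq\varnothing\). We claim that \(\mathbf{A}_N\) satisfies
\begin{equation}\label{key}
\Diamond z_1\wedge\Diamond z_2\wedge\Diamond z_3\ \leqslant\
\bigvee_{i=1}^{3}\ \bigvee_{\tau\in T}\Diamond^4e(\tau(z_i)).
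\end{equation}
Fix values of \(x\) and \(y\), and let \(Z_i\) be the value of \(z_i\). If some
\(Z_i\) is empty, then so is the left-hand side. Otherwise, \(Z_1\), \(Z_2\) and
\(Z_3\) are nonempty and pairwise disjoint, and one of them, say \(Z_i\),
contains neither \(c\) nor \(d\). Lemma~\ref{recover} gives \(\tau\in T\) with
\(\tau(Z_i)=D\), so the right-hand side contains \(\Diamond^4e(D)=W\). This
proves the claim.

Consequently, \eqref{key} holds in \(\mathcal{V}\), where its right-hand side is
identically \(0\). By Lemma~\ref{alt}, \(\mathcal{V}\) is \(\mathcal{V}_0\),
\(\mathcal{V}_1\) or \(\mathcal{V}_2\).
\end{proof}

To separate the varieties, we move along the comb one layer at a time. Define
unary terms \(s_n\), for \(n\in\omega\), by
\[
s_0(x)\deq\neg\Diamond^3x,\qquad
s_{n+1}(x)\deq\Diamond s_n(x)\wedge
\neg\bigl(\Diamond^2x\vee s_0(x)\vee\dots\vee s_n(x)\bigr).
\]

\begin{lemma}\label{distinct}
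Let \(n\geqslant2\). Then \(\mathbf{A}_N\) satisfies
\(s_n(x)\leqslant\Diamond s_{n+1}(x)\) if and only if \(n\notin N\).
\end{lemma}

\begin{proof}
We first evaluate the terms at a set \(X\neq D\), using~\eqref{balls}. If
\(X=\varnothing\), then \(s_0(X)=W\) and \(s_1(X)=\varnothing\). If
\(X=\{p_0\}\), then \(s_0(X)=\{d\}\), \(s_1(X)=\{c\}\) and
\(s_2(X)=\varnothing\), since \(a\in\Diamond^2X\). In all other cases,
\(s_0(X)=\varnothing\). Once a term of the sequence is empty, so are all later
ones. Hence \(s_n(X)=\varnothing\), and the inequality can fail only at \(D\).

We have \(s_0(D)=\{p_0\}\), and \(\Diamond^2D=\{a,c,d\}\) is the complement of
the comb. So, by induction on \(m\), the set \(s_m(D)\) consists of the vertices
of the comb whose distance from \(p_0\), measured within the comb, is \(m\).
That is,
\[
s_m(D)=\begin{cases}
\{p_m,t_m\} & \text{if } m\in N,\\
\{p_m\} & \text{if } m\notin N.
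\end{cases}
\]
The vertex \(p_n\) has the neighbour \(p_{n+1}\in s_{n+1}(D)\). The tooth
\(t_n\), if present, has only the neighbours \(a\) and \(p_{n-1}\), and neither
is in \(s_{n+1}(D)\). Thus \(s_n(D)\subseteq\Diamond s_{n+1}(D)\) exactly when
\(n\notin N\).
\end{proof}

\section{Conclusion}

The theorem of Koussas, Kowalski, Miyazaki and Stevens now follows by counting.

\begin{theorem}
There are exactly \(2^{\aleph_0}\) normal axiomatic extensions of \(\KTB\) of
codimension \(3\).
\end{theorem}

\begin{proof}
The family \(\mathcal{N}\) has \(2^{\aleph_0}\) members. The varieties
\(\Var(\mathbf{A}_N)\), for \(N\in\mathcal{N}\), have height \(3\) by
Lemma~\ref{height}, and they are pairwise distinct by Lemma~\ref{distinct}.
Their logics are therefore \(2^{\aleph_0}\) distinct extensions of codimension
\(3\). There cannot be more, because the set of formulas is countable.
\end{proof}

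The graphs \(\mathbb{G}_N\) have diameter \(4\), one less than those
of~\cite{KKMS}. So the proof also shows that a continuum of logics of
codimension \(3\) can be found among the normal extensions of \(\KTB\) that
contain \(\Box^4p\to\Box^5p\).

\end{document}
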